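\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Korhonen's counterexample without a computer]{A computer-free proof of Korhonen's counterexample to a conjecture of Steinberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinberg conjectured that the conjugacy class of an element of a semisimple algebraic group is determined by its Jordan forms in the irreducible representations. Korhonen disproved this by a machine calculation with two unipotent elements of $\Sp_{10}$ in characteristic $2$. We prove his theorem by hand. The two elements can be chosen to have the same square. We show that they then have the same Jordan form on any module in which one of them has no Jordan blocks of odd size on certain sums of weight spaces. For irreducible modules this leaves four highest weights to examine, and their characters need not be known.
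\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple algebraic group over an algebraically closed field $K$. The following conjecture appears in Steinberg's address to the 1966 International Congress \cite[Problem (4)]{SteinbergICM}.

\begin{conjecture}[Steinberg]
If $a, a' \in G$ have conjugate images under every rational irreducible representation $G \rightarrow \GL(M)$, then $a$ and $a'$ are conjugate in $G$.
\end{conjecture}

Steinberg settled the case of semisimple elements and the case of characteristic zero; see \cite[Section 1]{Korhonen} for the history. In general the conjecture fails, by a result of Korhonen \cite[Theorem 1.2]{Korhonen}.

\begin{theorem}[Korhonen]\label{thm:intro}
Suppose that $K$ has characteristic $2$ and that $G$ is simple of type $C_5$. Then $G$ contains unipotent elements $u$ and $u'$ which are not conjugate, but whose images under every rational irreducible representation $G \rightarrow \GL(M)$ are conjugate in $\GL(M)$.
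\end{theorem}

The proof in \cite{Korhonen}, which is the only one we know of, reduces the theorem to sixteen non-trivial modules. Nine of them, of dimension up to $52710$, are treated only by machine. They are constructed with the Meataxe and identified from L\"ubeck's computed tables, and both Jordan forms are then calculated. The purpose of this paper is to give a proof which uses neither a computer nor tables.

We take $u$ and $u'$ with the same square, which turns the problem into one about two involutions. A commutator identity then gives a criterion, valid for all modules, for the two Jordan forms to agree (Proposition \ref{prop:criterion}). Its hypothesis is vacuous for twelve of the sixteen modules, and a thirteenth is a Steinberg module of type $D_5$. For the other three it involves only the top two levels of the module with respect to a parabolic subgroup, where it can be checked directly.

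The pair of classes, the reduction to sixteen modules, and the use of the Steinberg module of type $D_5$ are taken from \cite{Korhonen}, but no result of that paper is assumed. The invariant which tells the two classes apart is Hesselink's \cite{Hesselink}. The homology used in Section \ref{section:odd} is Tate cohomology, as in \cite{TV}. Attending only to Jordan blocks of size prime to the characteristic is the idea of semisimplification \cite{EO}, which is applied to unipotent elements of reductive groups in \cite{BFRSW}. Our operators $Y(p,q)$ are quadratic elements of the kind found in Olshanski's centralizer construction \cite{MO}. We need no results from these last four papers.

\section{Notation}\label{section:notation}

From now on $K$ has characteristic $2$, and modules are rational and finite-dimensional. Let $V$ have basis $e_1, \ldots, e_5, f_1, \ldots, f_5$ and the alternating form $\beta$ with $\beta(e_i,f_j) = \delta_{ij}$ and $\beta(e_i,e_j) = \beta(f_i,f_j) = 0$. Put
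$$U = \langle e_1,e_2,f_1,f_2 \rangle, \quad X = \langle e_3,e_4,e_5 \rangle, \quad X^* = \langle f_3,f_4,f_5 \rangle, \quad W = X \oplus X^*.$$
Let $G = \Sp(V)$ and $H = \Sp(W)$, so that $\GL(X) < H < G$.

Weights of $G$ are written $\mu = (\mu_1, \ldots, \mu_5)$, where the weight of $e_i$ is the $i$th unit vector. Weights of $H$ are written $(\mu_3,\mu_4,\mu_5)$. We denote irreducible modules by $L_G(\lambda)$ and $L_H(\lambda)$, and the character of a Weyl module for $H$ by $\chi(\lambda)$. For an $H$-module $Z$, let $Z^0$ be the sum of the weight spaces with $\mu_3+\mu_4+\mu_5 = 0$. For a $G$-module $M$, let $M(i,j)$ be the sum of the weight spaces with $(\mu_1,\mu_2) = (i,j)$. This is an $H$-module, and we set
$$M_k = M(k,k)^0.$$

For $x,x' \in V$, let $x \wedge x' \in \mathfrak{sp}(V)$ be the map $v \mapsto \beta(x',v)x + \beta(x,v)x'$. For $g \in G$ and $\xi \in \mathfrak{sp}(V)$ we have
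\begin{equation}\label{eq:bracket}
g(x \wedge x')g^{-1} = gx \wedge gx', \qquad [\xi, x \wedge x'] = \xi x \wedge x' + x \wedge \xi x'.
\end{equation}
The element $e_i \wedge f_i$ acts on vectors of weight $\mu$ as the scalar $\mu_i$.

We write $J_n$ for a unipotent Jordan block of size $n$, and call the block \emph{odd} if $n$ is odd. Two elements \emph{act similarly} on a space if they have the same Jordan form on it. For a unipotent map $g$, the following facts are standard.
\begin{enumerate}[(J1)]
\item On the blocks $J_{2n}$ and $J_{2n+1}$ of $g$, the map $g^2$ acts as $2 \cdot J_n$ and $J_n \oplus J_{n+1}$ respectively. So if $g^2$ has no odd blocks, then neither has $g$.
\item If $g$ interchanges two complementary subspaces $Z$ and $Z'$, then the block sizes of $g$ are twice the block sizes of $g^2$ on $Z$.
\item If $g$ preserves a non-degenerate alternating form, then its odd blocks have even multiplicity \cite{Hesselink}. By (J1), all blocks of $g^2$ then have even multiplicity.
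\end{enumerate}

Besides Weyl's character formula, we use four classical results on representations.
\begin{enumerate}[(R1)]
\item A module generated by a maximal vector of weight $\lambda$ is a quotient of the Weyl module of highest weight $\lambda$; in particular $\lambda$ is dominant \cite[II.2.13]{Jantzen}.
\item Every irreducible $G$-module is a tensor product of Frobenius twists of modules $L_G(\lambda)$ with $\lambda \in \Lambda$. Here $\Lambda$ consists of $(1,1,1,1,1)$ and the weights with $\lambda_5 = 0$ and $\lambda_i - \lambda_{i+1} \in \{0,1\}$ for $i \leq 4$ \cite[Theorems 6.1 and 11.1]{SteinbergREP}.
\item Let $P$ be the stabilizer of $\langle e_1,e_2 \rangle$ in $G$, and let $M = L_G(\lambda)$. The fixed space of the unipotent radical of $P$ on $M$ is the sum of the $M(i,j)$ with $i+j = \lambda_1+\lambda_2$. It is irreducible for the Levi factor $\GL_2 \times H$ \cite{Smith}.
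\item The Steinberg module of a semisimple group with $r$ positive roots has dimension $2^r$ and is projective for the group of $\mathbb{F}_2$-points. A basis is obtained by applying to a highest weight vector the square-free monomials in the negative root vectors, taken in any fixed order. See \cite[Section 8]{SteinbergREP} and \cite[II.3.18]{Jantzen}.
\end{enumerate}

Finally we define the two elements. Put $E = e_1 \wedge e_2$ and $F = f_1 \wedge f_2$. The root elements $y_+(t) = 1+tE$ and $y_-(t) = 1+tF$ generate a subgroup $A \cong \SL_2$ of $\Sp(U)$. On a $G$-module they act as $\sum_j t^jE^{(j)}$ and $\sum_j t^jF^{(j)}$, and we have $E^2 = 2E^{(2)} = 0$. Let $\sigma \in \Sp(U)$ interchange $e_1$ with $e_2$ and $f_1$ with $f_2$; it centralizes $A$. Define $b \in H$ by
$$e_3 \mapsto f_5, \quad e_4 \mapsto f_4+f_5, \quad e_5 \mapsto f_3, \quad f_3 \mapsto e_4+e_5, \quad f_4 \mapsto e_4, \quad f_5 \mapsto e_3.$$
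Then $b$ interchanges $X$ and $X^*$, and $w = b^2$ lies in $\SL(X)$ and acts on $X$ as $J_3$. Set
$$u' = \sigma b, \qquad u = u' y_+(1).$$
The element $u'$ centralizes $A$, and $u^2 = u'^2 = w$. In particular $u$ and $u'$ are unipotent.

\section{On Jordan blocks of odd size}\label{section:odd}

In this section we prove the criterion on which the paper rests.

\begin{proposition}\label{prop:criterion}
Let $M$ be a $G$-module such that $u'$ has no odd blocks on $M_k$ for any $k \geq 2$. Then $u$ and $u'$ act similarly on $M$.
\end{proposition}

\begin{proof}
An element of $A$ interchanges $M_k$ and $M_{-k}$, so the hypothesis holds whenever $|k| \geq 2$.

\emph{Step 1: reduction to involutions.} Write $M = M^+ \oplus M^- \oplus \bigoplus_k M_k$, by sorting the weights according to whether $(\mu_1-\mu_2,\ \mu_3+\mu_4+\mu_5)$ is lexicographically positive, negative, or zero. Both $u$ and $u'$ preserve $\bigoplus_k M_k$ and interchange $M^+$ with $M^-$. By (J2) they act similarly on $M^+ \oplus M^-$.

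For $i \geq 0$, consider the subspace
$$N = \Ker(w-1) \cap \im (w-1)^i \quad \text{of} \quad \textstyle\bigoplus_k M_k.$$
A block $J_n$ of $u$ or of $u'$ meets $N$ in $J_2$ if $n \geq 2i+2$, in $J_1$ if $n = 2i+1$, and in $0$ otherwise. So it suffices to show, for each $i$, that $u$ and $u'$ act similarly on $N$. Their squares are trivial on $N$, so we need only show that their fixed spaces on $N$ have equal dimension.

The space $N$ is an $A$-module, graded by the subspaces $N_k = N \cap M_k$ of $A$-weight $2k$. On $N$ put
$$D = u'+1, \qquad \widetilde{D} = u'+y_+(1) = D + E + E^{(2)} + \cdots.$$
Then $D^2 = \widetilde{D}^2 = 0$, and the two fixed spaces are $\Ker D$ and $\Ker \widetilde{D}$. Call the vectors in $\Ker D$ \emph{cycles} and those in $\im D$ \emph{boundaries}, and write $\equiv$ for congruence modulo boundaries. By hypothesis,
\begin{equation}\label{eq:exact}
\text{every cycle in $N_k$ with $|k| \geq 2$ is a boundary.}
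\end{equation}

\emph{Step 2: a commutator identity.} For $p,q \in U$, define an operator on $M$ by
$$Y(p,q) = \sum_{j=3}^5 (p \wedge e_j)(q \wedge f_j).$$
The tensor $\sum_{j=3}^5 e_j \otimes f_j$ is fixed by $\GL(X)$, and $b$ takes it to $\sum_{j=3}^5 f_j \otimes e_j$. Moreover $[p \wedge f_j, q \wedge e_j] = p \wedge q + \beta(p,q)\, e_j \wedge f_j$. Hence $Y(p,q)$ commutes with $w$, and because $\dim X$ is odd,
$$u'\,Y(p,q)\,u'^{-1} = Y(\sigma q,\sigma p) + \sigma p \wedge \sigma q + \beta(p,q) \sum_{j=3}^5 e_j \wedge f_j.$$
The last sum acts as zero on $N$. The operators
$$Y_+ = Y(e_1,e_2), \qquad Y_0 = Y(e_1,f_1)+Y(f_2,e_2), \qquad Y_- = Y(f_2,f_1)$$
preserve $N$, as does $Y(e_1,f_1)$, and they have degrees $1$, $0$, $-1$. On $N$ the identity gives
\begin{equation}\label{eq:Y}
u'Y_+ = (Y_+ + E)u', \qquad u'Y_- = (Y_- + F)u',
\end{equation}
and $u'Y(e_1,f_1) = (Y(f_2,e_2) + e_2 \wedge f_2)u'$. So for a cycle $v \in N_k$,
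\begin{equation}\label{eq:cycle}
DY_+v = Ev, \qquad Y_0v = kv + DY(e_1,f_1)v \equiv kv.
\end{equation}
Also $y_-(t)$ sends $e_1 \mapsto e_1+tf_2$ and $e_2 \mapsto e_2+tf_1$, and $e_1 \wedge f_1 + e_2 \wedge f_2$ vanishes on $N$. So on $N$, conjugation by $y_-(t) = y_-(t)^{-1}$ sends
\begin{equation}\label{eq:conj}
E \mapsto E+t^2F, \qquad Y_+ \mapsto Y_+ + tY_0 + t^2Y_-.
\end{equation}

\emph{Step 3: if $v \in N_{-1}$ is a cycle, then $EY_+v \equiv E^{(2)}v$.} The operator $T = EY_+$ commutes with $u'$, by \eqref{eq:Y} and $E^2 = 0$. Comparing coefficients of $t$ in the conjugate of $Y_+$, and of $t^2$ in the conjugate of $T$, we get from \eqref{eq:conj}
$$FY_+ + Y_+F = Y_0, \qquad F^{(2)}T + FTF + TF^{(2)} = EY_- + FY_+.$$
The cycles $Fv$ and $F^{(2)}v$ are boundaries by \eqref{eq:exact}. Therefore
$$F^{(2)}Tv \equiv EY_-v + Y_+Fv + Y_0v.$$
By \eqref{eq:Y} we have $EY_-v + Y_+Fv = DY_+Y_-v + EFv \equiv 0$. Hence $F^{(2)}Tv \equiv v$ by \eqref{eq:cycle}. By \eqref{eq:exact}, the weights of the $A$-module $\Ker D/\im D$ lie in $\{0,\pm 2\}$. Thus $E^{(2)}$ and $F^{(2)}$ are mutually inverse maps between its weight spaces of weights $-2$ and $2$, and the claim follows.

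\emph{Step 4: comparison of the fixed spaces.} The lowest homogeneous component of a vector in $\Ker \widetilde{D}$ is a cycle, and these components span a space of dimension $\dim \Ker \widetilde{D}$. It remains to show that every non-zero cycle $v \in N_k$ is such a component.

If $k \leq -2$, then $v = Dx$ with $x \in N_k$, and $v$ is the lowest component of $\widetilde{D}x \in \Ker \widetilde{D}$. Suppose that $k \geq -1$, and put $\tilde v = v+Y_+v$. By \eqref{eq:cycle},
$$\widetilde{D}\tilde v = (E^{(2)}v + EY_+v) + (\text{terms of degree} > k+2).$$
If $\widetilde{D}\tilde v \neq 0$, let $j \geq k+2$ be the degree of its lowest component. This component is a cycle, since $\widetilde{D}^2 = 0$. It equals $Dx$ for some $x \in N_j$, by \eqref{eq:exact} if $j \geq 2$ and by Step 3 if $j = 1$. Replacing $\tilde v$ by $\tilde v+x$ removes that component and does not change the lowest component of $\tilde v$. After finitely many such replacements, $\widetilde{D}\tilde v = 0$.
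\end{proof}

\section{The simple group of type $C_3$}

To apply Proposition \ref{prop:criterion} we need some information about $H$-modules. The first lemma also covers rank $5$, where it corresponds to \cite[Lemma 5.2]{Korhonen}. Note that $w$ has order $4$, so the free $K[w]$-modules are the sums of blocks $J_4$.

\begin{lemma}\label{lemma:steinberg}
The modules $L_H(2,1,0)$ and $L_G(4,3,2,1,0)$ restrict to the Steinberg modules of the subgroups $\SO_6$ and $\SO_{10}$ generated by the short root subgroups. In particular, $w$ acts freely on both.
\end{lemma}

\begin{proof}
For $\SO_{2n}$ the Steinberg module has highest weight $(n-1,\ldots,1,0)$, so it is a composition factor of the restriction. Its dimension is $2^{n(n-1)}$. By Weyl's formula this is also the dimension of the Weyl module for $\Sp_{2n}$ with that highest weight. This proves the first claim. The second follows from (R4), since $w \in \SL_3(2) < \SO_6$.
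\end{proof}

Let $(x_j)$ and $(x_j^*)$ be bases of $W$ that are dual under $\beta$. For an $H$-module $S$, define the Casimir operator $\Omega \in \operatorname{End}_H(W \otimes S)$ by
$$\Omega(x \otimes s) = \sum_j x_j^* \otimes (x_j \wedge x)s.$$

\begin{lemma}\label{lemma:casimir}
Let $Q = W \otimes S$.
\begin{enumerate}[\normalfont (i)]
\item If $S = W$, then $\Omega^2 = 1$.
\item If $S = L_H(2,1,0)$, then $w$ has no odd blocks on $(\Omega^2Q)^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\Omega(x \otimes s) = s \otimes x + \beta(x,s)\sum_j x_j^* \otimes x_j$. The two summands are commuting operators. The first has square $1$, and the second has square $0$ because $\dim W$ is even.

For (ii), put $Z = \Omega^2Q$. We will show that $Z^0$ is the sum of a free $K[w]$-module and $2 \cdot J_2$. Free $K[w]$-modules are projective and injective, so free summands of the factors in a filtration can be split off.

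\emph{Step 1: some $\SL(X)$-modules.} The Steinberg module $\mathfrak{sl}(X)$ restricts to $w$ as $2 \cdot J_4$. Since $X \otimes X^* = K \oplus \mathfrak{sl}(X)$, we get $J_3 \otimes J_3 = J_1 \oplus 2 \cdot J_4$, and so $J_3^{\otimes 3} = J_3 \oplus 6 \cdot J_4$.

Let $R$ be the tensor product of $X$ with its Frobenius twist. It is irreducible and has no zero weight, and both $R$ and $R^*$ restrict to $w$ as $J_1 \oplus 2 \cdot J_4$. The Weyl module $\Delta$ with the same highest weight as $R$ is the space of symmetric tensors in $X^{\otimes 3}$. Its composition factors are $R$ and $K$, and those of $X^{\otimes 3}/\Delta$ are $\mathfrak{sl}(X)$, $\mathfrak{sl}(X)$, $K$. Splitting off the two copies of $\mathfrak{sl}(X)$ embeds $\Delta$ in $J_3 \oplus 2 \cdot J_4$ with codimension one. So $w-1$ has rank at least $7$ on $\Delta$. As $\Delta$ has dimension $10$ and has $R$ as a quotient, it restricts to $w$ as $J_2 \oplus 2 \cdot J_4$.

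\emph{Step 2: the composition factors of $Z^0$.} Let $s \in S$ be a highest weight vector, and put $E_{ij} = e_i \wedge f_j$ for $3 \leq i,j \leq 5$. These are the matrix units of $\mathfrak{gl}(X)$. Any $s'$ in the $\GL(X)$-submodule generated by $s$ is killed by all $e_i \wedge e_j$, so $\Omega(e_j \otimes s') = \sum_i e_i \otimes E_{ji}s'$. Thus
$$\Omega(e_3 \otimes s) = 0, \qquad \Omega(e_4 \otimes s) = e_3 \otimes E_{43}s + e_4 \otimes s = \Omega(e_3 \otimes E_{43}s),$$
and so $\Omega^2$ kills $e_3 \otimes s$ and $e_4 \otimes s$.

The $H$-module $Q$ is generated by the vectors $x \otimes s$ for $x = e_3,e_4,e_5,f_5,f_4,f_3$. Each of these is fixed by the positive root subgroups modulo the span of the earlier ones. The last four have weights $(2,1,1)$, $(2,1,-1)$, $(2,0,0)$, $(1,1,0)$. By (R1), $Z$ has a filtration by quotients of three Weyl modules, whose characters add up to
$$\chi(2,1,1)+\chi(2,0,0)+\chi(1,1,0) = \ch (W \otimes \wedge^3W) - \ch \wedge^2W.$$
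This equality follows from $\chi(2,1,1)+\chi(1,1,0) = \chi(1,1,1) \ch W$, together with $\chi(1,1,1) = \ch \wedge^3W - \ch W$ and $\chi(2,0,0) = \ch S^2W$. The weights with coordinate sum zero contribute the $\SL(X)$-character
$$\ch X^{\otimes 3} + \ch (X^*)^{\otimes 3} - \ch (X \otimes X^*) = \ch R + \ch R^* + 3 \ch \mathfrak{sl}(X) + 3 \ch K.$$
The composition factors of $Z^0$, counted with multiplicity, are therefore among these eight.

\emph{Step 3: $Z^0$ contains $\Delta$.} The vector $v = \Omega^2(e_5 \otimes s)$ has weight $(2,1,1)$, and its $e_3$-component is $\sum_i E_{i3}E_{5i}s = (E_{53}+E_{43}E_{54})s$. Put $\xi = (f_3 \wedge f_4)(f_3 \wedge f_5)$. Both factors of $\xi$ map $W$ into $X^*$, so the $e_3$-component of $\xi v$ is $\xi(E_{53}+E_{43}E_{54})s$. This is non-zero by Lemma \ref{lemma:steinberg} and (R4).

Now apply the element of $H$ which interchanges $e_i$ and $f_i$ for $i = 4,5$. We get a vector $v' \in Z^0$ of weight $(2,-1,-1)$ with $E_{43}E_{53}v' \neq 0$. By Step 2 no weight of $Z$ is longer than $(2,-1,-1)$, so $v'$ is a maximal vector for $\SL(X)$. It generates a quotient of $\Delta$ in which the weight zero occurs, and such a quotient is $\Delta$ itself.

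\emph{Step 4: parity.} The irreducible module $S$ is self-dual, so it has a non-degenerate invariant symmetric form $\gamma$. The form $B = \beta \otimes \gamma$ on $Q$ is non-degenerate and alternating. The operator $\Omega$ is self-adjoint for $B$, since $B(\Omega(x \otimes s_1), x' \otimes s_2) = \gamma((x \wedge x')s_1,s_2)$. Hence
$$(\Omega^2q,\Omega^2q') \mapsto B(\Omega^2q,q') = B(\Omega q,\Omega q')$$
is a well-defined non-degenerate $H$-invariant alternating form on $Z$. It remains non-degenerate on the $b$-stable subspace $Z^0$. By (J3), every block of $w$ on $Z^0$ has even multiplicity.

By Steps 1--3, the $K[w]$-module $Z^0$ has a filtration with one factor $J_2 \oplus 2 \cdot J_4$, at most one factor $J_1 \oplus 2 \cdot J_4$, some factors $2 \cdot J_4$, and at most two factors $J_1$. Split off these copies of $J_4$, which are even in number. What remains has dimension at most $5$, contains a submodule $J_2$, and has all its blocks with even multiplicity. It is therefore $2 \cdot J_2$.
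\end{proof}

\section{Counterexample}

We first verify the hypothesis of Proposition \ref{prop:criterion} for the modules in (R2).

\begin{lemma}\label{lemma:noodd}
Let $M = L_G(\lambda)$ with $\lambda \in \Lambda$, and let $k \geq 2$. Then $u'$ has no odd blocks on $M_k$.
\end{lemma}

\begin{proof}
If $M_k \neq 0$, then $\lambda_1+\lambda_2 \geq 2k \geq 4$ and $\sum_i \lambda_i$ is even. So $\lambda$ is one of
$$(4,3,2,1,0), \quad (2,2,1,1,0), \quad (3,2,1,0,0), \quad (3,2,2,1,0),$$
and $k = 2$ in the last three cases. In the first case $w$ acts freely on $M$ by Lemma \ref{lemma:steinberg}, hence on its summand $M_k$, and (J1) applies. In the second case $M(2,2) \cong L_H(1,1,0)$ by (R3). Since $\chi(1,1,0) = \ch \wedge^2W - \ch K$, the $\SL(X)$-module $M_2$ is a quotient of the irreducible module $\mathfrak{sl}(X)$. So again $w$ acts freely.

Now let $(\lambda_1,\lambda_2) = (3,2)$, and put $S = M(3,2)$ and $Q = W \otimes S$. The module in (R3) is the tensor product of a $2$-dimensional $\GL_2$-module and $L_H(\lambda_3,\lambda_4,\lambda_5)$. Thus it equals $S \oplus \sigma S$, we have $S \cong L_H(\lambda_3,\lambda_4,\lambda_5)$, and $(e_1 \wedge f_2)\sigma s = s$ for $s \in S$. Define $H$-homomorphisms $\varphi: Q \rightarrow M(2,2)$ and $\psi: M(2,2) \rightarrow Q$ by
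$$\varphi(x \otimes s) = (f_1 \wedge x)s, \qquad \psi(m) = \sum_j x_j^* \otimes (e_1 \wedge x_j)m.$$

The map $(\varphi,\sigma\varphi): Q \oplus Q \rightarrow M(2,2)$ is surjective. Indeed, $M$ is generated from $S \oplus \sigma S$ by the unipotent radical opposite to that of $P$, and its root vectors which lower $\mu_1+\mu_2$ by one have the form $f_1 \wedge x$ or $f_2 \wedge x$ with $x \in W$. The map $(\psi,\psi\sigma): M(2,2) \rightarrow Q \oplus Q$ is injective. Indeed, a vector in its kernel is killed by all $e_1 \wedge x$ and $e_2 \wedge x$ with $x \in W$. As $\mu_1+\mu_2 \leq 5$ on $M$, it is then fixed by the unipotent radical of $P$, so it is zero by (R3).

By \eqref{eq:bracket}, for $x \in W$ we have
$$[e_1 \wedge x_j, f_1 \wedge x] = x_j \wedge x + \beta(x_j,x)\, e_1 \wedge f_1, \qquad [e_1 \wedge x_j, f_2 \wedge x] = \beta(x_j,x)\, e_1 \wedge f_2.$$
These give $\psi\varphi = \Omega+1$ and $\psi\sigma\varphi = 1$. So $M(2,2)$ is isomorphic to the image of the endomorphism
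$$\begin{pmatrix} \Omega+1 & 1 \\ 1 & \Omega+1 \end{pmatrix}$$
of $Q \oplus Q$. Row and column operations turn this matrix into $\operatorname{diag}(1,\Omega^2)$. Hence, as $H$-modules,
$$M(2,2) \cong Q \oplus \Omega^2Q.$$

If $\lambda = (3,2,1,0,0)$, then Lemma \ref{lemma:casimir}(i) and a dimension count give $M(2,2) = \varphi(Q) \oplus \sigma\varphi(Q)$. The element $u'$ interchanges the two summands. By (J2) it has no odd blocks on $M(2,2)$, and so none on the direct summand $M_2$.

If $\lambda = (3,2,2,1,0)$, then $w$ acts freely on $Q$ by Lemma \ref{lemma:steinberg}. Together with Lemma \ref{lemma:casimir}(ii), this shows that $w$ has no odd blocks on $M_2 \cong Q^0 \oplus (\Omega^2Q)^0$. Now apply (J1).
\end{proof}

\begin{theorem}\label{thm:main}
The elements $u$ and $u'$ are not conjugate in $G = \Sp(V)$, and they act similarly on every irreducible $G$-module.
\end{theorem}

\begin{proof}
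The fixed space of $u^2 = u'^2$ on $V$ is $U \oplus \langle e_3,f_5 \rangle$. On it $u'$ interchanges $e_1$ with $e_2$, $f_1$ with $f_2$, and $e_3$ with $f_5$. So $\beta(u'v,v) = 0$ for every $v$ fixed by $u'^2$. But $u^2$ fixes $f_1$, and $\beta(uf_1,f_1) = \beta(f_2+e_1,f_1) = 1$. Hence $u$ and $u'$ are not conjugate.

By Proposition \ref{prop:criterion} and Lemma \ref{lemma:noodd}, they act similarly on $L_G(\lambda)$ for all $\lambda \in \Lambda$. This property passes to Frobenius twists and tensor products, so (R2) completes the proof.
\end{proof}

In characteristic $2$, every simple group of type $C_5$ is the image of $\Sp(V)$ under a bijective isogeny, and irreducible modules pull back to irreducible modules. So Theorem \ref{thm:intro} follows from Theorem \ref{thm:main}.

\begin{remark}
The hypothesis of Proposition \ref{prop:criterion} cannot be dropped: there is a reducible module on which $u$ and $u'$ do not act similarly. This point is left open in \cite[Remark 5.4]{Korhonen}, and it is not needed above.

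Let $C$ be the space of quartic forms on $V$ modulo fourth powers of linear forms. By (J2) both $u$ and $u'$ act on $V$ as $2 \cdot J_2 \oplus J_6$, so they act similarly on the $\GL(V)$-module $C$. Let $q = \sum_i a_ic_i$, where $a_i$ and $c_i$ are the coordinates of $e_i$ and $f_i$. Elements of $G$ change $q$ by squares of linear forms, so $G$ fixes $q^2 \in C$.

We have $q^2 = (u'-1)(a_1^2c_1^2) + \sum_{i \geq 3} a_i^2c_i^2$. The last sum is a $w$-fixed vector of $S^2X^* \otimes S^2X$. There $w$ has no odd blocks, because $S^2J_3 = J_2 \oplus J_4$ is induced from $\langle w^2 \rangle$. So that sum lies in the image of $w-1$, and $q^2 \in (u'-1)C$. On the other hand, $h \mapsto h(f_1)+h(uf_1)+h(f_1+uf_1)$ is a $u$-invariant functional on $C$ with value $1$ at $q^2$, so $q^2 \notin (u-1)C$. Thus $u$ and $u'$ have different numbers of Jordan blocks on $C/\langle q^2 \rangle$.
\end{remark}

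\begin{thebibliography}{99}

\bibitem{BFRSW} J. Baine, T. Fell, A. Romanov, A. Sherman, G. Williamson, \emph{A remarkable functor on $G$-modules}, arXiv:2505.07144.

\bibitem{EO} P. Etingof, V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem{Hesselink} W. H. Hesselink, \emph{Nilpotency in classical groups over a field of characteristic $2$}, Math. Z. \textbf{166} (1979), 165--181.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Korhonen} M. Korhonen, \emph{A counterexample to a conjugacy conjecture of Steinberg}, arXiv:1806.09298.

\bibitem{MO} A. Molev, G. Olshanski, \emph{Centralizer construction for twisted Yangians}, arXiv:q-alg/9712050.

\bibitem{Smith} S. D. Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\bibitem{SteinbergREP} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. \textbf{22} (1963), 33--56.

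\bibitem{SteinbergICM} R. Steinberg, \emph{Classes of elements of semisimple algebraic groups}, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 277--284.

\bibitem{TV} D. Treumann, A. Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, arXiv:1407.2346.

\end{thebibliography}

\end{document}
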